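\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\Ocr}{\Omega_{\rm cr}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A short proof of rigidity for the quasilinear Liouville equation]
{A short proof of rigidity for the quasilinear Liouville equation on manifolds
with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catino, Monticelli and Roncoroni proved that if a complete noncompact
$n$-manifold with nonnegative Ricci curvature carries a solution of
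$-\Delta_nu=e^u$ obeying a sharp logarithmic lower bound, then the manifold is
Euclidean and the solution is a bubble. We give a short proof of this theorem.
We touch $e^{-u/n}$ from below by powers of the distance and change variables
once; this identifies the manifold and the solution together. The proof uses
no Bochner identity, no isoperimetric inequality and no previous classification
of Euclidean solutions.
\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 35J92, 35B53, 53C21.}

\section{Introduction}

Solutions of the \emph{Liouville equation} $-\Delta u=e^u$ in $\RR^2$ describe
conformal metrics of constant positive curvature. Chen--Li \cite{ChenLi} showed
that those with $e^u\in L^1(\RR^2)$ all come from the round sphere by
stereographic projection. On an $n$-dimensional Riemannian manifold $(M,g)$,
the corresponding problem is the \emph{$n$-Liouville equation}
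\begin{equation}\label{eq}
-\Delta_nu:=-\diver\left(|\nabla u|^{n-2}\nabla u\right)=e^u\qquad\text{in }M.
\end{equation}
By a weak solution we mean a function
$u\in W^{1,n}_{\rm loc}(M)\cap L^\infty_{\rm loc}(M)$ such that
$$
\int_M|\nabla u|^{n-2}\langle\nabla u,\nabla\varphi\rangle\,dV_g
=\int_Me^u\varphi\,dV_g
$$
for all compactly supported $\varphi\in W^{1,n}(M)$. Esposito \cite{Esp}
proved that the solutions in $\RR^n$ with finite mass $\int e^u$ are the
\emph{bubbles}
\begin{equation}\label{bubble}
\mathcal U_{\lambda,x_0}(x)=n\log\frac{c_n\lambda}
{1+(\lambda|x-x_0|)^{\frac n{n-1}}},\qquad
c_n=n^{\frac1n}\Big(\frac{n^2}{n-1}\Big)^{\frac{n-1}n},
\end{equation}
with $\lambda>0$ and $x_0\in\RR^n$; see \cite{CEL} for another proof.

When $\operatorname{Ric}\ge0$, a solution which decays no faster than a bubble
forces the manifold to be Euclidean. For surfaces this was shown by
Catino--Monticelli \cite{CM} and Cai--Lai \cite{CaiLai} assuming finite mass,
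and by Ciraolo--Farina--Polvara \cite{CFP}, Ou \cite{Ou} and
Ciraolo--Farina--Gatti \cite{CFG} without that assumption. In all dimensions,
Catino--Monticelli--Roncoroni \cite[Theorem 1.1]{CMR} obtained the following
improvement of a result of Sun--Wang \cite{SW}. Here $r=d(\cdot,o)$ for a fixed
point $o\in M$, and $B_R=B_R(o)$.

\begin{theorem}\label{teo1}
Suppose that $(M^n,g)$, $n\ge2$, is complete, connected and noncompact, with
$\operatorname{Ric}\ge0$. Let $\alpha\ge0$, and let $F$ be a positive
nondecreasing function with $\int_1^{\infty}\frac{dt}{tF(t)}=+\infty$. If
\eqref{eq} has a weak solution $u$ satisfying
\begin{equation}\label{hyp}
u(x)\ge-\frac{n^2}{n-1}\log r(x)-\alpha\log F(r(x))
\qquad\text{whenever }r(x)>1,
\end{equation}
then $(M,g)$ is isometric to the Euclidean space $\RR^n$ and $u$ is one of the
functions \eqref{bubble}.
\end{theorem}

The constant $\frac{n^2}{n-1}$ cannot be increased \cite[Example 3.4]{CMR}.
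The aim of this note is to give a simpler proof of Theorem \ref{teo1}. We use
\eqref{hyp} only through its consequence
\begin{equation}\label{weak}
\liminf_{R\to+\infty}\frac{1}{\log R}\max_{\overline B_R}(-u)\le\frac{n^2}{n-1}.
\end{equation}
Thus the proof also covers \cite[Theorem 1.3]{CMR} and the later rigidity
theorem of Cai \cite[Theorem 1.2]{Cai}, where the remainder in \eqref{hyp} is
$o(\log r)$.

Two routes to Theorem \ref{teo1} are known. The one in \cite{CMR} combines a
weighted Bochner inequality for a $P$-function, second-order regularity across
the critical set, integral estimates, a Karp-type Liouville theorem and
Tashiro's theorem. The shorter one, due to Cai \cite{Cai} and built on
\cite{CaiLai} and \cite[Section 4]{CMR}, first bounds the mass from above by
a capacity estimate. It then rests on three substantial theorems: the sharp
isoperimetric inequality of Brendle \cite{Bre} (see also \cite{BaKr}), its
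equality case, and Esposito's classification. We keep the elementary first step
of the second route, and we replace all three theorems by a direct proof of the
next statement. Let $\omega_n$ be the volume of the Euclidean unit ball, and let
$$
\theta:=\lim_{R\to+\infty}\frac{\Vol(B_R)}{\omega_nR^n}\in[0,1]
$$
be the \emph{asymptotic volume ratio}.

\begin{proposition}\label{prop}
Let $(M,g)$ be as in Theorem \ref{teo1}, and let $u$ be a weak solution of
\eqref{eq} with
\begin{equation}\label{mass}
\int_Me^u\,dV_g\le\theta\,n\omega_n\Big(\frac{n^2}{n-1}\Big)^{n-1}.
\end{equation}
Then $(M,g)$ is isometric to $\RR^n$ and $u$ is one of the functions
\eqref{bubble}.
\end{proposition}

The idea is the following. Set $w=ne^{-u/n}$, $q=\frac n{n-1}$ and
$P=\frac1w\big(1+\frac1q|\nabla w|^n\big)$. For $s>0$ consider the Hopf--Lax
transform
$$
w_s(y)=s+\min_{x\in M}\Big\{w(x)+\frac{d(x,y)^q}{q\,s^{q-1}}\Big\}.
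$$
If $x$ attains the minimum, then $w_s(y)=(1+sP(x))\,w(x)$, while the equation
shows that the map $x\mapsto y$ has Jacobian at most $(1+sP(x))^n$. The two
factors cancel, so that $\int w_s^{-n}\le\int w^{-n}$. As $s\to+\infty$,
Bishop--Gromov bounds the left-hand side from below by exactly the value
allowed by \eqref{mass}. Hence the Jacobian bound is asymptotically attained.
This gives $\nabla P=0$, and what remains is an eikonal equation.

The function $P$ comes from \cite{CFP,SW,CMR}. Contact sets for the squared
distance and their Jacobian formula are due to Cabr\'e \cite{Cab}; see
\cite{CMS,Kim1,WZ} for Ricci bounds and \cite{Kim2} for the power $d^q$.
Recovering $\theta$ by letting $s\to+\infty$ is Brendle's idea \cite{Bre}.
Integrals of negative powers of Hopf--Lax transforms were used in \cite{BCFGG}
to prove sharp Sobolev-type inequalities, and a bound on $P$ is integrated along
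geodesics in \cite[Section 4]{HSW} to compare solutions of the critical
$p$-Laplace equation with bubbles. What we believe to be new is the use of the
above cancellation for \eqref{eq}, and the treatment of its equality case.

Section \ref{sec2} contains the pointwise computation at a contact point. In
Section \ref{sec3} we prove Proposition \ref{prop} and Theorem \ref{teo1}.
Appendix \ref{app} recalls, with proof, a known fact about the cut locus.

\section{A Jacobian inequality}\label{sec2}

From now on $(M,g)$ is as in Theorem \ref{teo1}, $u$ is a weak solution of
\eqref{eq}, and $d_y=d(\cdot,y)$. We rely on the following standard results;
for the last two see e.g. \cite{Pet}.
\begin{itemize}
\item \emph{Regularity} (\cite{DiB,Tol} and Schauder theory). The solution $u$
is of class $C^1$ on $M$, and is smooth outside the closed set
$\Ocr:=\{\nabla u=0\}$.
\item \emph{Laplacian and Bishop comparison.} If $x$ is not in the cut locus
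of $y$, then $\Delta(d_y^2/2)(x)\le n$ and $|\det d(\exp_x)_\xi|\le1$, where
$\xi=-\nabla(d_y^2/2)(x)$.
\item \emph{Bishop--Gromov.} For every $x\in M$, the ratio
$\Vol(B_R(x))/(\omega_nR^n)$ is nonincreasing in $R$, with limits $1$ at $0$
and $\theta$ at $+\infty$. If $\theta=1$, then $M$ is isometric to $\RR^n$.
\end{itemize}

Let $q=\frac n{n-1}$, so that $(q-1)(n-1)=1$, and define
$$
w:=ne^{-u/n},\qquad \bv:=|\nabla w|^{n-2}\nabla w,\qquad
P:=\frac1w\Big(1+\frac{|\nabla w|^n}{q}\Big).
$$
Then $e^u=n^nw^{-n}$, and \eqref{eq} reads
\begin{equation}\label{eqw}
\Delta_n\log w=\diver\left(w^{1-n}\bv\right)=nw^{-n}\qquad\text{weakly in }M.
\end{equation}
Expanding the divergence, we get $\diver\bv=nP$ in $M\setminus\Ocr$. For $s>0$
we set
$$
c_s(x,y):=\frac{d(x,y)^q}{q\,s^{q-1}},\qquad \Phi_s(x):=\exp_x(s\bv(x)).
$$
We call $x$ a \emph{contact point for $y$} if it minimizes $w+c_s(\cdot,y)$
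over $M$. Every $y$ has a contact point, because $w>0$ and closed balls are
compact. Let $\Gamma_s$ be the set of those $x$ which are contact points for
some $y\ne x$.

\begin{lemma}\label{lem_jac}
The set $\Gamma_s$ is a relatively closed subset of $M\setminus\Ocr$. If $x$ is
a contact point for $y\neq x$, then $y=\Phi_s(x)$,
\begin{equation}\label{value}
s+w(x)+c_s(x,y)=(1+sP(x))\,w(x),
\end{equation}
and
\begin{equation}\label{jac}
j_s(x):=\frac{|\det d\Phi_s(x)|}{(1+sP(x))^n}\le1.
\end{equation}
\end{lemma}

\begin{proof}
Write $c=c_s(\cdot,y)$. Along a minimizing geodesic from $x$ to $y$, the
function $c$ has negative derivative at $x$. By minimality $w$ has positive
derivative there, so $x\notin\Ocr$ and $w$ is smooth near $x$. The inequality
$w+c\ge(w+c)(x)$, solved for $d_y$, provides a smooth function touching $d_y$
from below at $x$. By Lemma \ref{lem_cut}, $x$ is not in the cut locus of $y$.
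Hence $c$ is smooth near $x$, and
$$
\nabla w=-\nabla c,\qquad H:=\nabla^2(w+c)\ge0\qquad\text{at }x.
$$
Let $a(\xi)=|\xi|^{n-2}\xi$. Since $\nabla c=(d_y/s)^{q-1}\nabla d_y$, near $x$
we have
\begin{equation}\label{fields}
s\,a(\nabla w)=s\bv,\qquad s\,a(\nabla c)=\nabla(d_y^2/2).
\end{equation}
Therefore $s\bv=-\nabla(d_y^2/2)$ at $x$. This says that $y=\Phi_s(x)$ and
$d(x,y)=s|\nabla w(x)|^{n-1}$. In particular
$c_s(x,y)=\frac sq|\nabla w(x)|^n$, which is \eqref{value}.

Note that a point which is a contact point for itself lies in $\Ocr$, because
$q>1$. Thus $\Gamma_s$ consists exactly of the points $x\notin\Ocr$ which are
contact points for $\Phi_s(x)$, and this is a closed condition in
$M\setminus\Ocr$.

To prove \eqref{jac}, consider the endomorphism of $T_xM$
\begin{equation}\label{N}
N_s:=\frac{s\nabla\bv+\nabla^2(d_y^2/2)}{1+sP},
\end{equation}
where $\nabla\bv$ stands for $\xi\mapsto\nabla_\xi\bv$. The vector fields
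$s\bv$ and $-\nabla(d_y^2/2)$ agree at $x$. Composed with the exponential map,
the first gives $\Phi_s$ and the second gives the constant map $y$. Subtracting
the differentials of these two maps at $x$, we obtain
$$
d\Phi_s(x)=(1+sP)\;d(\exp_x)_{s\bv(x)}\circ N_s.
$$
By Bishop comparison, $j_s(x)\le|\det N_s|$. Next, the differential of $a$ takes
the same value at $\nabla w(x)$ and at $\nabla c(x)=-\nabla w(x)$, namely
$$
A:=|\nabla w|^{n-2}\Id+(n-2)|\nabla w|^{n-4}\,\nabla w\otimes\nabla w.
$$
This is symmetric, positive definite and independent of $s$. Differentiating
\eqref{fields} gives $N_s=\frac s{1+sP}AH$, so that
$$
S_s:=A^{-1/2}N_sA^{1/2}=\frac s{1+sP}\,A^{1/2}HA^{1/2}
$$
is symmetric and nonnegative. By \eqref{N}, the equation $\diver\bv=nP$ and
Laplacian comparison, $\tr S_s=\tr N_s\le\frac{snP+n}{1+sP}=n$. The
arithmetic-geometric mean inequality now yields
\begin{equation}\label{amgm}
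j_s(x)\le\det S_s\le\Big(\frac{\tr S_s}n\Big)^n\le1.
\end{equation}
\end{proof}

\begin{lemma}\label{lem_eq}
Let $s_k\to+\infty$. If $x\in\Gamma_{s_k}$ for all large $k$ and
$j_{s_k}(x)\to1$, then $\nabla P(x)=0$.
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. The matrices $S_{s_k}$ are
nonnegative with trace at most $n$, hence bounded. By \eqref{amgm}, each of their
limit points gives equality in the arithmetic-geometric mean inequality and has
determinant $1$, so it is the identity. Since $A$ does not depend on $k$, we get
$N_{s_k}\to\Id$.

Let $\xi\in T_xM$. Differentiating $wP=1+\frac1q|\bv|^q$ and using
$|\bv|^{q-2}\bv=\nabla w$, we find
$$
\langle\nabla w,\nabla_\xi\bv\rangle
=P\langle\nabla w,\xi\rangle+w\langle\nabla P,\xi\rangle.
$$
For $s=s_k$ and $y=\Phi_s(x)$, the vector $\nabla w(x)$ is parallel to
$\nabla d_y(x)$, and is therefore fixed by $\nabla^2(d_y^2/2)$. Thus \eqref{N}
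gives
$$
\langle\nabla w,N_s\xi-\xi\rangle=\frac{sw}{1+sP}\,\langle\nabla P,\xi\rangle.
$$
As $k\to\infty$, the left-hand side tends to $0$ and the right-hand side tends
to $\frac wP\langle\nabla P,\xi\rangle$.
\end{proof}

\section{Proof of Proposition \ref{prop} and Theorem \ref{teo1}}\label{sec3}

Set $m:=\omega_nq^{n-1}$. In terms of $w$, condition \eqref{mass} becomes
\begin{equation}\label{massw}
\int_Mw^{-n}\,dV_g\le\theta m.
\end{equation}
We begin with two elementary estimates. The first is the mass bound of
\cite[Section 4]{CMR} and \cite[Proposition 1.3]{Cai}. We prove it with the test
function of \cite[Lemma 4.2]{CMR}.

\begin{lemma}\label{lem_up}
If $u$ satisfies \eqref{weak}, then \eqref{massw} holds.
\end{lemma}

\begin{proof}
By \eqref{weak} there are $R_k\to+\infty$ and
$L_k>\max_{\overline B_{R_k}}\log w$ with $L_k/\log R_k\to q$. Let
$$
\zeta_k:=L_k-\log w,\qquad
\varphi_k:=\min\Big\{1,\Big(1-\frac{\log r}{\log R_k}\Big)_+\Big\}.
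$$
By \eqref{eqw}, $-\Delta_n\zeta_k=nw^{-n}$. We test this equation with
$\varphi_k^n\zeta_k^{1-n}$, extended by zero outside $B_{R_k}$. Writing
$f=\varphi_k|\nabla\zeta_k|/\zeta_k$ and using Young's inequality, we get
$$
n\int_{B_{R_k}}w^{-n}\varphi_k^n\zeta_k^{1-n}\,dV_g
\le\int_{B_{R_k}}\left(nf^{n-1}|\nabla\varphi_k|-(n-1)f^n\right)dV_g
\le\int_M|\nabla\varphi_k|^n\,dV_g.
$$
The last integral equals $(\log R_k)^{-n}\int_{B_{R_k}\setminus B_1}r^{-n}dV_g$.
With $V(t)=\Vol(B_t)$, we have
$$
\int_{B_R\setminus B_1}\frac{dV_g}{r^n}
=\frac{V(R)}{R^n}-V(1)+n\int_1^R\frac{V(t)}{t^{n+1}}\,dt
=(n\theta\omega_n+o(1))\log R
$$
as $R\to+\infty$. Hence
$$
\int_{B_{R_k}}w^{-n}\varphi_k^n\Big(\frac{L_k}{\zeta_k}\Big)^{n-1}dV_g
\le(\theta\omega_n+o(1))\Big(\frac{L_k}{\log R_k}\Big)^{n-1}
\longrightarrow\theta m.
$$
Since $\varphi_k\to1$ and $L_k/\zeta_k\to1$ pointwise, Fatou's lemma gives
\eqref{massw}.
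\end{proof}

\begin{lemma}\label{lem_rad}
For all $x\in M$ and $b,s>0$,
$$
\int_M\big(b+c_s(x,y)\big)^{-n}\,dV_g(y)\ge\frac sb\,\theta m,
$$
and equality implies that $M$ is isometric to $\RR^n$.
\end{lemma}

\begin{proof}
The superlevel sets of the integrand are balls centered at $x$, and
$\Vol(B_R(x))\ge\theta\omega_nR^n$. By the layer-cake formula, the integral is
at least $\theta$ times its Euclidean counterpart. After scaling, the latter is
$$
\frac sb\,n\omega_n\int_0^\infty\frac{t^{n-1}\,dt}{(1+t^q/q)^n}
=\frac sb\,\omega_n\left[\frac{t^n}{(1+t^q/q)^{n-1}}\right]_0^\infty
=\frac sb\,m.
$$
Equality forces $\Vol(B_R(x))=\theta\omega_nR^n$ for almost every $R>0$.
Letting $R\to0$, we get $\theta=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1: $\nabla P=0$ in $M\setminus\Ocr$.}
Extend $j_s$ by zero outside $\Gamma_s$, so that $0\le j_s\le1$ on $M$, and let
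$$
\beta_s(y):=s+w(o)+c_s(o,y).
$$
If $x$ is a contact point for $y$, then $\beta_s(y)\ge s+w(x)+c_s(x,y)$. By
Lemma \ref{lem_jac}, it follows that $\beta_s\circ\Phi_s\ge(1+sP)w$ on
$\Gamma_s$. The same lemma shows that any $y\notin\Phi_s(\Gamma_s)$ is its own
contact point, and then $\beta_s(y)\ge s+w(y)$. Using Lemma \ref{lem_rad}, and
the area formula for the smooth map $\Phi_s:M\setminus\Ocr\to M$, we obtain
\begin{align*}
\frac{s}{s+w(o)}\,\theta m\le\int_M\beta_s^{-n}\,dV_g
&\le\int_{\Gamma_s}\frac{|\det d\Phi_s|}{(\beta_s\circ\Phi_s)^n}\,dV_g
+\int_M(s+w)^{-n}\,dV_g\\
&\le\int_Mj_s\,w^{-n}\,dV_g+\int_M(s+w)^{-n}\,dV_g.
\end{align*}
Subtracting this from \eqref{massw} gives
$$
0\le\int_M(1-j_s)\,w^{-n}\,dV_g
\le\frac{w(o)}{s+w(o)}\,\theta m+\int_M(s+w)^{-n}\,dV_g.
$$
By dominated convergence, the right-hand side tends to $0$ as $s\to+\infty$.
Hence $j_{s_k}\to1$ almost everywhere along some sequence $s_k\to+\infty$. At
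any point $x$ of convergence we have $x\in\Gamma_{s_k}$ for large $k$, so
$\nabla P(x)=0$ by Lemma \ref{lem_eq}. Since $P$ is smooth in $M\setminus\Ocr$,
its gradient vanishes on all of this set.

\smallskip
\emph{Step 2: $P$ is constant.}
The function $h:=P-\frac1w=\frac{|\nabla w|^n}{qw}$ is continuous, nonnegative,
and vanishes exactly on $\Ocr$. By Step 1, $\nabla h=w^{-2}\nabla w$ where $h>0$.
For $\varepsilon>0$, the function $(h-\varepsilon)_+$ vanishes near $\Ocr$. It is
therefore locally Lipschitz on $M$, with gradient
$\mathbf 1_{\{h>\varepsilon\}}w^{-2}\nabla w$. Letting $\varepsilon\to0$ and
recalling that $\nabla w=0$ on $\Ocr$, we get $\nabla h=w^{-2}\nabla w$, that is
$\nabla P=0$, in the sense of distributions on $M$. As $M$ is connected,
$P\equiv1/\tau$ for some $\tau>0$.

\smallskip
\emph{Step 3: conclusion.}
We now have $w=\tau+\frac\tau q|\nabla w|^n$. Define a continuous function
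$\rho\ge0$ by
$$
w=\tau+\frac{\rho^q}{q\,\tau^{q-1}}.
$$
Then $|\nabla w|=(\rho/\tau)^{q/n}=(\rho/\tau)^{q-1}$, which means that
$|\nabla\rho|=1$ on $\{\rho>0\}$. Let $x_0$ be a minimum point of
$\rho+\frac12r$. If $\rho(x_0)$ were positive, we would have
$|\nabla\rho(x_0)|\le\frac12$; so $\rho(x_0)=0$. Following a minimizing geodesic
from any point towards $x_0$, up to the first zero of $\rho$, we find
$\rho\le d_{x_0}$. Thus $w\le\tau+c_\tau(x_0,\cdot)$. By \eqref{massw} and
Lemma \ref{lem_rad},
$$
\theta m\ge\int_Mw^{-n}\,dV_g
\ge\int_M\big(\tau+c_\tau(x_0,\cdot)\big)^{-n}\,dV_g\ge\theta m,
$$
and equality holds throughout. The last equality shows that $M$ is isometric to
$\RR^n$, and the middle one shows that
$$
w(x)=\tau+\frac{|x-x_0|^q}{q\,\tau^{q-1}}.
$$
Since $u=n\log(n/w)$ and $c_n=nq^{1/q}$, this is $u=\mathcal U_{\lambda,x_0}$
with $\lambda=q^{-1/q}/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
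We have $\liminf_{R\to+\infty}\frac{\log F(R)}{\log R}\le0$. Otherwise
$F(t)\ge t^\varepsilon$ for some $\varepsilon>0$ and all large $t$, and
$\int_1^\infty\frac{dt}{tF(t)}$ would be finite. Since $F$ is nondecreasing and
$\alpha\ge0$, \eqref{hyp} gives, for $R>1$,
$$
\max_{\overline B_R}(-u)\le
\max\Big\{\max_{\overline B_1}(-u),\ \frac{n^2}{n-1}\log R+\alpha\log F(R)\Big\}.
$$
Hence \eqref{weak} holds, and the theorem follows from Lemma \ref{lem_up} and
Proposition \ref{prop}.
\end{proof}

\appendix

\section{A fact about the cut locus}\label{app}

The next lemma is a form of \cite[Proposition 2.5]{CMS}. It requires no
curvature assumption.

\begin{lemma}\label{lem_cut}
Let $x\ne y$. Suppose that $\phi$ is smooth near $x$, with $\phi\le d_y$ and
$\phi(x)=d_y(x)$. Then $x$ is not in the cut locus of $y$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,\ell]\to M$ be a unit-speed minimizing geodesic from $y$ to $x$.
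Among curves $\sigma:[0,\ell]\to M$ starting at $y$ and ending near $x$, the
functional $\operatorname{Length}(\sigma)-\phi(\sigma(\ell))$ is minimized by
$\gamma$. The first variation gives $\gamma'(\ell)=\nabla\phi(x)$, so $\gamma$ is
unique. The second variation shows that the symmetric bilinear form
$$
Q(X,Y)=\int_0^\ell\big(\langle X',Y'\rangle
-\langle R(X,\gamma')\gamma',Y\rangle\big)\,dt-\nabla^2\phi(X(\ell),Y(\ell))
$$
is nonnegative on normal fields along $\gamma$ which vanish at $0$. If $J$ is a
Jacobi field with $J(0)=J(\ell)=0$, then $Q(J,J)=0$. Hence
$0=Q(J,Y)=\langle J'(\ell),Y(\ell)\rangle$ for all such fields $Y$, so
$J'(\ell)=0$ and $J\equiv0$. Thus $x$ is joined to $y$ by a unique minimizing
geodesic and is not conjugate to $y$ along it. Such a point is not a cut point.
\end{proof}

\end{document}
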